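\documentclass[reqno,11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\git}{/\!\!/}
\newcommand{\qbinom}{\genfrac{[}{]}{0pt}{}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
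\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\title{Spectrum generators and spherical Hall algebras: quivers with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Gai}, Gaiotto conjectured that the spectrum generator of a quiver, a product of quantum dilogarithms, is determined by its leading behaviour at $q=0$, and that it is the character of a cohomological Hall algebra. We prove this for the spherical Hall algebra of every quiver without loops, with no restriction on oriented cycles, and so obtain an elementary recursion for its Hilbert series. The main step is a bound on the syzygies of the ideal of equivariant classes supported on the nullcone, which holds for any representation of a connected reductive group. We also show that the resulting BPS multiplicities are non-negative and that the spherical algebra does not depend on a potential, and we prove the companion conjectures on factorisation in an arbitrary order and on mutation.
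\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{KS}, Kontsevich and Soibelman attached to a quiver with potential $(Q,W)$ a cohomological Hall algebra (CoHA) $\cH_{Q,W}$. Its character is an ordered product of quantum dilogarithms, whose exponents are the refined BPS invariants. When $Q$ has oriented cycles these depend on $W$ and are hard to compute. Gaiotto, Grygoryev and Li \cite{GGL} proposed to work instead with the \emph{spherical algebra} $\cS_Q$, the subalgebra of the shuffle algebra $\cH_{Q,0}$ generated in dimension one, and conjectured that $\cS_Q\cong\cH_{Q,W}$ for all infinitely mutable $W$. Davison \cite{Dav} disproved this for the Markov quiver, so the character of $\cS_Q$ cannot in general be read off from the Donaldson--Thomas (DT) theory of a generic potential. More recently, Gaiotto \cite{Gai} put forward a combinatorial definition of a \emph{spectrum generator} $S(Q)$, which uses neither a potential nor a sequence of mutations, together with a series of conjectures about it.

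In this paper we prove the following four statements for every finite quiver without loops.

\begin{description}
\item[Factorisation] every element of the group $\cE$ generated by quantum dilogarithms with spin factorises uniquely, with integer exponents, in any total order.
\item[Uniqueness] exactly one element $S(Q)$ of $\cE$ has the form $1-q\sum_i X_{e_i}+O(q^2)$.
\item[Character formula] the character of $\cS_Q$ is $S(Q)$.
\item[Mutation] mutating $Q$ changes $S(Q)$ by one dilogarithm at either end.
\end{description}

They correspond to Conjectures 3, 2, 6 and 8 of \cite{Gai}, and the character formula is our main result. The precise formulations in Section~\ref{sec:setup} are ours, and it is in this form that we claim the conjectures. In particular, we take the CoHA in the character formula to be the spherical one. The character of the full algebra $\cH_{Q,W}$ varies with $W$ \cite{Dav}, whereas we show that its spherical subalgebra is always $\cS_Q$. The other conjectures of \cite{Gai}, such as the one on upper cluster algebras, are not treated here.

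\section{Setup and main results}\label{sec:setup}

\subsection{The generating series}

Write $[n]_q=(q^n-q^{-n})/(q-q^{-1})$, and let $\qbinom{n}{j}_q$ be the corresponding symmetric $q$-binomial. Put $\bbK=\bbZ[q^{\pm1},(1-q^{2n})^{-1}:n\geq1]$, and embed it in $\bbZ(\!(q)\!)$ by expanding at $q=0$. We say that a series is $O(q^k)$ if all its coefficients lie in $q^k\bbZ[[q]]$. Varieties are complex, cohomology has rational coefficients, and functors between categories of sheaves are derived.

\subsubsection{Quantum dilogarithms}

Let $\Gamma$ be a lattice with an integral skew form $\langle\,,\rangle$, and let $\Gamma_+$ be the set of lattice points of a strictly convex rational polyhedral cone. Fix a linear form $|\cdot|\colon\Gamma\to\bbZ$ which is positive on $\Gamma_+\setminus0$. The quantum torus $\cT$ is the $\bbK$-algebra with basis $(X_d)_{d\in\Gamma}$ and product
\[
X_dX_e=q^{\langle d,e\rangle}X_{d+e}.
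\]
Let $\widehat\cT$ be the algebra of formal sums $g=\sum_{d\in\Gamma_+}g_dX_d$ with $g_d\in\bbK$. It is complete for the filtration by the degree $|d|$. For $s\in\frac12\bbN$, set
\[
E(x)=(-qx;q^2)_\infty^{-1}=\sum_{n\geq0}\frac{(-q)^nx^n}{(q^2;q^2)_n},
\qquad
E^{(s)}(x)=\prod_{j=0}^{2s}E\big((-q)^{2s-2j}x\big)^{(-1)^{2s}}.
\]
Then
\begin{equation}\label{eq:linear}
E^{(s)}(x)=1+\frac{[2s+1]_q}{q-q^{-1}}\,x+\cdots .
\end{equation}
We denote by $\cE$ the closed subgroup of $\widehat\cT^\times$ generated by the $E^{(s)}(X_d)$ with $d\in\Gamma_+\setminus0$.

\subsubsection{Spherical Hall algebras}

Let $Q$ be a finite quiver with vertex set $I$ and $a_{ij}$ arrows from $i$ to $j$. We assume throughout that $a_{ii}=0$. To $Q$ we attach $\Gamma=\bbZ^I$ with its standard basis $(e_i)$, the cone $\Gamma_+=\bbN^I$, the degree $|d|=\sum_id_i$, and the forms
\[
\chi(d,e)=\sum_id_ie_i-\sum_{i,j}a_{ij}d_ie_j,\qquad \langle d,e\rangle=\chi(d,e)-\chi(e,d).
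\]
The group $G_d=\prod_i\mathrm{GL}_{d_i}$ acts on $R_d=\bigoplus_{i,j}\Hom(\bbC^{d_i},\bbC^{d_j})^{\oplus a_{ij}}$. Let $P_d$ be the polynomial ring over $\bbQ$ in variables $x_\alpha$ of degree $2$, where $\alpha=(i,a)$ with $1\leq a\leq d_i$, and write $i(\alpha)=i$. The Weyl group $\fW_d=\prod_i\mathfrak S_{d_i}$ permutes the variables.

The shuffle algebra of \cite[Section~2]{KS} is $\cH_Q=\bigoplus_d\cH_d$, where $\cH_d=P_d^{\fW_d}$. The product of $f(x')$ and $g(x'')$ is the sum over all shuffles of
\[
f(x')\,g(x'')\prod_{\alpha,\beta}(x''_\beta-x'_\alpha)^{a_{i(\alpha)i(\beta)}-\delta_{i(\alpha)i(\beta)}}.
\]
The spherical algebra $\cS_Q=\bigoplus_d\cS_d$ is the subalgebra generated by the spaces $\cH_{e_i}=\bbQ[x]$. Let $\Delta$ be the product of the positive roots of $G_d$, and put $\Alt=\sum_{w\in\fW_d}\mathrm{sgn}(w)w$. Iterating the product gives
\begin{equation}\label{eq:Sd}
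\cS_d=\Delta^{-1}\Alt\Big(\sum_{\prec}\eu_\prec P_d\Big),\qquad
\eu_\prec=\prod_{\alpha\prec\beta}(x_\beta-x_\alpha)^{a_{i(\alpha)i(\beta)}},
\end{equation}
where $\prec$ runs over the total orders of the indices. In particular $\cS_d$ is a graded ideal of $\cH_d$, and its shifted Hilbert series
\[
h_d(v)=v^{\chi(d,d)}\sum_k\dim(\cS_d^k)\,v^k
\]
is a rational function. The character of $\cS_Q$ is
\[
S_{\rm CoHA}(Q)=\sum_{d\in\bbN^I}h_d(q^{-1})X_d\in\widehat\cT .
\]
For the quiver with one vertex this is $E(X_{e_1})$.

\subsubsection{Potentials}

For a regular function $f$, let $\phi_f(C)=(\Gamma_{\{\mathrm{Re}f\leq0\}}C)|_{f^{-1}(0)}$ be the vanishing cycle functor. With this normalisation it preserves perverse sheaves, and $\phi_0=\mathrm{id}$. A potential $W$ is a finite linear combination of oriented cycles of positive length. Up to shifts, the critical CoHA of \cite[Section~7]{KS} is
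\[
\cH_{Q,W}=\bigoplus_dH^*\big([R_d/G_d],\phi_{\Tr W}\bbQ\big).
\]
Since $R_{e_i}$ is a point, the component of dimension $e_i$ is again $\bbQ[x]$. We write $\cS_{Q,W}$ for the subalgebra generated by these components.

\subsubsection{Nullcone ideals}

Let $V$ be a representation of a connected reductive group $G$, with quotient map $p\colon V\to M=V\git G$. Put $o=p(0)$, and let $\cN=p^{-1}(o)$ be the nullcone. Writing $H_G=H^*_G(V)=H^*_G(\mathrm{pt})$, we define the graded ideal
\[
J(G,V)=\mathrm{im}\big(H^*_{G,\cN}(V)\to H_G\big)
\]
of classes supported on $\cN$. We will see in Proposition~\ref{prop:gens} that $\cS_d=J(G_d,R_d)$.

\subsection{The correspondences}

\subsubsection{Factorisation and uniqueness}

We begin with the structure of the group $\cE$.

\begin{thm}\label{thm:pbw}
Let $\Gamma$ and $\Gamma_+$ be arbitrary.
\begin{enumerate}
\item Fix any total order on $(\Gamma_+\setminus0)\times\frac12\bbN$. Every $g\in\cE$ is uniquely an ordered product
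\begin{equation}\label{eq:pbw}
g=\prod_{(d,s)}E^{(s)}(X_d)^{\Omega(d,s)},
\end{equation}
where $\Omega(d,s)\in\bbZ$ and, for each $d$, only finitely many $\Omega(d,s)$ are non-zero.
\item For any family $(c_d)_{d\in\Gamma_+\setminus0}$ in $\bbZ(\!(q)\!)$, there is exactly one $g\in\cE$ with $g_d=c_d+O(q^2)$ for all $d\neq0$.
\end{enumerate}
\end{thm}

For a quiver $Q$ we may therefore define $S(Q)$ as the unique element of $\cE$ such that
\begin{equation}\label{eq:S}
S(Q)=1-q\sum_{i\in I}X_{e_i}+O(q^2).
\end{equation}
Its BPS polynomials $\Omega_d(q)=\sum_s\Omega(d,s)[2s+1]_q$ are computed as follows. First, $\Omega_{e_i}=1$. For $|d|\geq2$, let $t_d$ be the coefficient of $X_d$ in the ordered product of the factors of smaller degree. Then $\Omega_d$ is the Laurent polynomial determined by
\begin{equation}\label{eq:rec}
\Omega_d(q)=\Omega_d(q^{-1}),\qquad \Omega_d(q)=-(q-q^{-1})\,t_d+O(q).
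\end{equation}

Factorisations ordered by slope are familiar from \cite{KS}. The integrality needed for Theorem~\ref{thm:pbw} can also be extracted from the theory of admissible series in \cite[Section~6]{KS}; we give a short direct proof. A truncation rule similar to \eqref{eq:rec} appears in the Coulomb branch formula of Manschot--Pioline--Sen \cite{MPS}, under the name of minimal modification.

\subsubsection{The character formula}

For $\theta\in\bbR^I$, the slope of $d\neq0$ is $\mu(d)=\theta\cdot d/|d|$. We call $\theta$ generic if $\mu(d)=\mu(e)$ implies $\langle d,e\rangle=0$. This holds when the $\theta_i$ are linearly independent over $\bbQ$.

\begin{thm}\label{thm:main}
For every finite quiver $Q$ without loops,
\[
S_{\rm CoHA}(Q)=S(Q).
\]
If the factors of $S(Q)$ in \eqref{eq:pbw} are ordered by decreasing slope for a generic $\theta$, then $\Omega(d,s)\geq0$ for all $d$ and $s$.
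\end{thm}

Thus \eqref{eq:rec} computes the Hilbert series of all the ideals \eqref{eq:Sd}. For acyclic $Q$ one has $\cS_Q=\cH_Q$, and the character is explicit \cite{KS}. For quivers with cycles, examples are studied in \cite{GGL,Dav}, and in dimension $(1,1,1)$ one meets ideals of powers of linear forms in two variables, treated in \cite{GS}. We are not aware of an earlier proof of a formula valid for all quivers.

\subsubsection{Syzygies}

The estimate \eqref{eq:S} for $S_{\rm CoHA}(Q)$ comes from the next result, which does not refer to quivers. All degrees are cohomological.

\begin{thm}\label{thm:syz}
For any representation $V$ of a connected reductive group $G$ and any $i\geq0$, the graded space $\Tor_i^{H_G}(J(G,V),\bbQ)$ vanishes in degrees greater than $\dim V+i$.
\end{thm}

For example, let $\bbC^*$ act with $a$ weights equal to $1$ and $b$ weights equal to $-1$. Then $J=(x^{\min(a,b)})$, and the bound is attained when $a=b$.

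\subsubsection{Potentials and mutations}

The last two results describe what happens when the potential or the quiver is changed.

\begin{thm}\label{thm:pot}
For every potential $W$, the identity on generators extends to an isomorphism of algebras $\cS_{Q,W}\cong\cS_Q$.
\end{thm}

So the conjectures of \cite[Section~2.1]{GGL}, which fail for $\cH_{Q,W}$, hold for its spherical subalgebra with no mutability hypothesis. This isomorphism was obtained in \cite[Section~3]{Dav} for quasihomogeneous $W$, under the assumption that $\cH_{Q,W}$ and $\cS_Q$ have the same character.

Now fix $k\in I$, and consider the basis
\[
e'_k=-e_k,\qquad e'_i=e_i+\max(\langle e_i,e_k\rangle,0)\,e_k\quad(i\neq k).
\]
It spans a cone $\Gamma'_+$, with group $\cE'$. The skew form in this basis is that of the mutated quiver $\mu_kQ$, so we regard $S(\mu_kQ)$ as an element of $\cE'$.

\begin{thm}\label{thm:mut}
There is a series $U$ supported on $\Gamma_+\cap\Gamma'_+$ such that
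\[
S(Q)=E(X_{e_k})\,U,\qquad S(\mu_kQ)=U\,E(X_{-e_k}).
\]
\end{thm}

By Theorem~\ref{thm:main}, the same relation holds between the characters of $\cS_Q$ and $\cS_{\mu_kQ}$.

\subsubsection{Geometric motivation}

The space $\cH_d$ is the cohomology of a semisimple complex on the affine cone $R_d\git G_d$, and $\cS_d$ turns out to be the contribution of the summands supported at the vertex. Extracting these summands respects the wall-crossing formula and hard Lefschetz, which places the character in $\cE$. Condition \eqref{eq:S} concerns the Hilbert series at $v=\infty$, so it asks for an upper bound on the degrees of the syzygies of $\cS_d$. That bound holds because the quotient map is affine. As for Kazhdan--Lusztig polynomials, a symmetry and a degree bound together determine the answer.

\subsection{The techniques}

\subsubsection{Roots of unity}

To show that a BPS function is a Laurent polynomial, we clear its denominator and check that the numerator vanishes at the relevant roots of unity, by comparison with lower degrees. This method is used for $q$-binomial Gromov--Witten series in \cite[Section~8]{BBvG2} and \cite[Section~6]{BBvG3}. Here the comparison is made with the quantum Frobenius map of Fock--Goncharov \cite{FG}; see also \cite{Man}.

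\subsubsection{Weights and perverse sheaves}

We use mixed Hodge modules \cite{Sai}. For $G$ and $V$ as above, let $\pi\colon[V/G]\to M$ be the natural map and put $F=\pi_*\bbQ$. In any bounded range of degrees, $F$ and equivariant cohomology are computed on a finite-dimensional Borel approximation of $[V/G]$. We need three facts.

\begin{description}
\item[(F1)] Each perverse cohomology sheaf $\pH^j(F)$ is pure of weight $j$, and $F\cong\bigoplus_{j\geq0}\pH^j(F)[-j]$ with semisimple summands. For quivers this follows from the approximation of $\pi$ by proper maps in \cite[Section~4]{DM}. The same approximation shows that $\phi_fF\to\pi_*\phi_{f\circ\pi}\bbQ$ is an isomorphism for any regular function $f$ on $M$. For general $(G,V)$, purity is proved in \cite{Kin}.
\item[(F2)] Direct image along an affine morphism is right exact for the perverse $t$-structure (Artin vanishing, \cite[Th\'eor\`eme~4.1.1]{BBD}).
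\item[(F3)] A proper surjection $Z'\to Z$ induces a surjection $W_{-k}H_k^{\rm BM}(Z')\to W_{-k}H_k^{\rm BM}(Z)$ on the lowest weight part of Borel--Moore homology. This is dual to the injectivity of pullback on $\mathrm{Gr}^W_kH^k_c$, which follows from cohomological descent \cite{Del3}.
\end{description}

The maximal torus of $G_d$ acting on $R_d$ is itself a quiver situation, with one vertex for each index $\alpha$. Hence only the quiver case of (F1) enters Theorems~\ref{thm:main} and~\ref{thm:pot}.

\subsubsection{Cohomological wall-crossing}

Write $M_d$ and $F_d$ for $M$ and $F$ when $(G,V)=(G_d,R_d)$. Direct sum of representations gives finite maps $\oplus\colon M_d\times M_e\to M_{d+e}$. The product $C\boxdot C'=\oplus_*(C\boxtimes C')$ is then symmetric monoidal and exact for the perverse $t$-structure.

Fix a generic $\theta$. The moduli space $M_d^\theta$ of semistable representations is projective over $M_d$. Let $\cB_d$ be the direct image on $M_d$ of the perverse intersection complex of $M^\theta_d$ if a stable representation of dimension $d$ exists, and zero otherwise. By the decomposition theorem, $\cB_d$ is a sum of shifts of simple perverse sheaves. For each slope $\mu$, define complexes $\cA_d$ on $M_d$ by
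\begin{equation}\label{eq:DMA}
\bbQ_{M_0}\oplus\bigoplus_{\mu(d)=\mu}\cA_d=\Sym_\boxdot\Big(\bigoplus_{\mu(d)=\mu}\ \bigoplus_{m\geq0}\cB_d[-1-2m]\Big),
\end{equation}
with the Koszul sign rule. The integrality and wall-crossing theorems of Davison--Meinhardt \cite[Theorems~A and~B]{DM}, which build on \cite{MR}, give for the zero potential
\begin{equation}\label{eq:DMB}
F_d[-\chi(d,d)]\cong\bigoplus_{\substack{d^1+\dots+d^r=d\\ \mu(d^1)>\dots>\mu(d^r)}}
\cA_{d^1}\boxdot\dots\boxdot\cA_{d^r}\Big[\sum_{a<b}\langle d^a,d^b\rangle\Big].
\end{equation}

\section{Spectrum generators}

\subsection{Integrality}

\begin{prop}\label{prop:lead}
Let $g\in\cE$ and $r\geq1$, and suppose that $g_d=0$ for $0<|d|<r$. Then for $|d|=r$, the function $(q-q^{-1})g_d$ lies in $\bbZ[q^{\pm1}]$ and is invariant under $q\mapsto q^{-1}$.
\end{prop}

\begin{proof}
For a linear form $f\colon\Gamma\to\bbZ$, let $\sigma_f$ be the automorphism $X_d\mapsto q^{2f(d)}X_d$, and put $Z_f(g)=g^{-1}\sigma_f(g)$.

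Let $\zeta\in\bbC$ be such that $\zeta^2$ has order $\ell$, and put $\epsilon=(-\zeta)^\ell\in\{\pm1\}$. We have $\zeta^{\ell^2}=(-\epsilon)^\ell=-\epsilon$, because $\epsilon=-1$ when $\ell$ is even. Therefore $\mathrm{Fr}(X_d)=X_{\ell d}$ defines a homomorphism from the quantum torus at $q=-\epsilon$ to the quantum torus at $q=\zeta$. We claim that for every element $g$ of $\cE$ and every $f$, the series $Z_f(g)$ has coefficients in $\bbZ[q^{\pm1}]$ and satisfies
\begin{equation}\label{eq:frob}
Z_{\ell f}(g)\big|_{q=\zeta}=\mathrm{Fr}\big(Z_f(g)\big|_{q=-\epsilon}\big).
\end{equation}
If $g=E((-q)^jX_d)^{\pm1}$, then $Z_f(g)=((-q)^{j+1}X_d;q^2)_{f(d)}^{\pm1}$, with the usual meaning of the Pochhammer symbol for a negative index. This has Laurent polynomial coefficients, and both sides of \eqref{eq:frob} equal $(1-\epsilon^{j+1}X_{\ell d})^{\pm f(d)}$. Next, the relation $X_dh=\sigma_{\langle d,\cdot\rangle}(h)X_d$ gives
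\[
Z_f(gh)=h^{-1}Z_f(g)\,h\,Z_f(h)=\sum_dZ_f(g)_d\;Z_{\langle d,\cdot\rangle}(h)\,X_d\,Z_f(h).
\]
So the claim for $g$ and $h$ implies the claim for $gh$. It also passes to limits, and hence holds on $\cE$.

Now take $g$ as in the statement and $f=|\cdot|$. The series $Z_f(g)-1$ starts in degree $r$, where its coefficients are $u_d=(q^{2r}-1)g_d$. Thus $u_d\in\bbZ[q^{\pm1}]$. Let $\zeta$ be a root of $(q^{2r}-1)/(q^2-1)$, so that $\ell>1$. The coefficient of $X_d$ in $Z_{\ell f}(g)$ is $u_d\,(q^{2\ell r}-1)/(q^{2r}-1)$, which takes the value $\ell u_d(\zeta)$ at $\zeta$. The non-constant terms on the right of \eqref{eq:frob} have degree at least $\ell r>r$, so $u_d(\zeta)=0$. The polynomial $(q^{2r}-1)/(q^2-1)$ is monic with simple roots, and therefore divides $u_d$ in $\bbZ[q^{\pm1}]$. This proves that $(q-q^{-1})g_d\in\bbZ[q^{\pm1}]$.

Finally, consider the anti-automorphism of $\widehat\cT$ which inverts $q$ and fixes each $X_d$. By Euler's identity
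\begin{equation}\label{eq:euler}
E(x)^{-1}=\sum_{n\geq0}\frac{q^{n^2}x^n}{(q^2;q^2)_n},
\end{equation}
it sends $E((-q)^jX_d)$ to $E((-q)^{-j}X_d)^{-1}$. It thus sends each $E^{(s)}(X_d)$, and hence each element of $\cE$, to its inverse. In degree $r$ this says that $g_d(q^{-1})=-g_d(q)$.
\end{proof}

\subsection{Factorisation}

Call a Laurent polynomial symmetric if it is invariant under $q\mapsto q^{-1}$. The $[2s+1]_q$ form a $\bbZ$-basis of the symmetric elements of $\bbZ[q^{\pm1}]$. Such an element is freely determined by its terms of non-positive degree, which gives the following statement.

\begin{description}
\item[(T)] For each $c\in\bbZ(\!(q)\!)$ there is a unique symmetric $\Omega\in\bbZ[q^{\pm1}]$ with $\Omega/(q-q^{-1})=c+O(q^2)$.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:pbw}]
Work modulo terms of degree greater than $r$. By \eqref{eq:linear}, inserting the factors with $|d|=r$ at any positions in \eqref{eq:pbw} adds
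\[
\sum_{|d|=r}\frac{\Omega_d(q)}{q-q^{-1}}X_d
\]
to the ordered product $\Pi$ of the factors of smaller degree.

For (1), suppose inductively that $\Pi$ agrees with $g$ in degrees less than $r$. In degree $r$ the coefficients of $\Pi^{-1}g\in\cE$ are $g_d-\Pi_d$. By Proposition~\ref{prop:lead}, there is exactly one choice of the integers $\Omega(d,s)$ with $|d|=r$ which extends the agreement to degree $r$.

For (2), existence follows by choosing the $\Omega_d$ degree by degree using (T). If two solutions were different, we could factorise both and take $d$ of least degree for which their polynomials $\Omega_d$ differ. Their coefficients of $X_d$ would differ by $\Omega/(q-q^{-1})$ with $\Omega$ symmetric and non-zero. By (T), this is not $O(q^2)$.
\end{proof}

\subsection{Mutation}

We expand in a basis adapted to both cones, as in the theory of triangular bases \cite{BZ}. Put $x=X_{e_k}$. For $d\in\Gamma$ write $m=\langle d,e_k\rangle$ and $d^+=d+\max(m,0)e_k$, and define
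\[
L_d=X_d\quad\text{if }m\leq0,\qquad L_d=\sum_{j=0}^m\qbinom{m}{j}_qX_{d+je_k}\quad\text{if }m\geq0.
\]

\begin{prop}\label{prop:L}
The $L_d$ form a $\bbK$-basis of a subalgebra $\cU\subset\cT$, and
\begin{equation}\label{eq:lattice}
E(x)L_d=X_d+O(q),\qquad L_dE(x^{-1})=X_{d^+}+O(q).
\end{equation}
If $m\geq0$, then moreover
\begin{equation}\label{eq:conj}
L_d=E(x)^{-1}X_dE(x)=E(x^{-1})X_{d^+}E(x^{-1})^{-1}.
\end{equation}
\end{prop}

\begin{proof}
We have $X_dx=q^{2m}xX_d$. For $m\geq0$, the $q$-binomial theorem gives
\[
\frac{E(q^{2m}z)}{E(z)}=\prod_{j=0}^{m-1}(1+q^{2j+1}z)=\sum_{j=0}^m\qbinom{m}{j}_qq^{mj}z^j.
\]
Taking $z=x$ and $z=x^{-1}$ yields \eqref{eq:conj}.

If $m\leq0$, the left sides of \eqref{eq:lattice} are $E(x)X_d$ and $X_dE(x^{-1})$. If $m\geq0$, they are $X_dE(x)$ and $E(x^{-1})X_{d^+}$. In all four cases the $n$th term has coefficient $(-q)^nq^{n|m|}/(q^2;q^2)_n$, which proves \eqref{eq:lattice}.

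The $L_d$ are linearly independent by triangularity. Let $\cU$ be the subalgebra of those $u\in\cT$ for which $E(x)uE(x)^{-1}\in\cT$. This condition can be tested separately on each coset $d+\bbZ e_k$, and $m$ is constant on a coset. If $m\leq0$ it always holds, because $E(x)/E(q^{2m}x)$ is a polynomial. If $m\geq0$ it holds exactly on the span of the $L_d$, by \eqref{eq:conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mut}]
Let $\Lambda=\Gamma_+\cap\Gamma'_+$, and call $\sum_{i\neq k}d_i$ the height of $d$. The monoid $\Lambda$ has finitely many elements of each height. Say that $d$ is allowed if it has positive height and $L_d$ is supported on $\Lambda$. Each $e_i$ with $i\neq k$ is allowed, and $e_i^+=e_i'$. For allowed $d$, the series $E^{(s)}(L_d)$ is supported on $\Lambda$. It lies in both $\cE$ and $\cE'$, by definition if $m\leq0$ and by \eqref{eq:conj} if $m\geq0$.

We construct finite products $U_r$ of such series and their inverses, starting from $U_0=1$. By Proposition~\ref{prop:L}, the part of $U_{r-1}$ of height $r$ is a finite sum $\sum_dc_dL_d$. Every $d$ with $c_d\neq0$ is allowed. Indeed, in each coset of $\bbZ e_k$ the smallest such $d$ and the largest such $d^+$ belong to the support of the sum, and $\Lambda$ is convex.

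Multiplying by $E^{(s)}(L_d)$, with $d$ of height $r$, leaves smaller heights unchanged and adds $[2s+1]_qL_d/(q-q^{-1})$ in height $r$. By (T), we can therefore obtain $U_r$ from $U_{r-1}$ using finitely many allowed factors of height $r$, in such a way that the limit has the form
\[
U=1-q\sum_{i\neq k}L_{e_i}+\sum_{d\text{ allowed}}O(q^2)\,L_d .
\]
This limit lies in both $\cE$ and $\cE'$. By \eqref{eq:lattice},
\[
E(x)U=1-q\sum_{i\in I}X_{e_i}+O(q^2),\qquad UE(x^{-1})=1-q\sum_{i\in I}X_{e'_i}+O(q^2).
\]
Theorem~\ref{thm:pbw}(2) identifies these two series with $S(Q)$ and $S(\mu_kQ)$.
\end{proof}

\section{Nullcone ideals}

Let $T\subset G$ be a maximal torus with Weyl group $\fW$, and put $P=H_T$, so that $H_G=P^{\fW}$. Define $\Delta$ and $\Alt$ as before.

\subsection{Generators}

Call a cocharacter $\lambda$ of $T$ generic if it pairs non-trivially with every root and every non-zero weight of $V$. Let $V_\lambda\subset V$ be the sum of the weight spaces on which $\lambda$ is positive, and let $\eu_\lambda\in P$ be the product of the weights of $V/V_\lambda$.

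\begin{prop}\label{prop:gens}
We have
\[
J(T,V)=\sum_{\lambda\ \mathrm{generic}}\eu_\lambda P,\qquad J(G,V)=\Delta^{-1}\Alt\big(J(T,V)\big).
\]
In particular, $\cS_d=J(G_d,R_d)$.
\end{prop}

\begin{proof}
The Borel subgroup $B_\lambda$ determined by a generic $\lambda$ preserves $V_\lambda$. Choose one $\lambda$ in each chamber, and consider the proper map
\[
\nu\colon\coprod_\lambda G\times_{B_\lambda}V_\lambda\longrightarrow\cN .
\]
It is surjective by the Hilbert--Mumford criterion, since a small perturbation of a cocharacter can only enlarge its positive subspace.

On a Borel approximation, $H^j_{G,\cN}(V)$ is a Tate twist of a Borel--Moore homology group of the nullcone, and it has weights at least $j$. As $H^j_G$ is pure of weight $j$, strictness shows that the degree $j$ part of $J(G,V)$ is the image of the lowest weight part. By (F3), $J(G,V)$ is therefore the sum of the images of the Gysin maps
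\[
P=H^*_G(G\times_{B_\lambda}V_\lambda)\longrightarrow H_G .
\]
By localisation on $G/B_\lambda$, these maps are $h\mapsto\pm\Delta^{-1}\Alt(h\eu_\lambda)$. The same argument applies with $T$ in place of $G$, and the two formulas follow.

The weights of $R_d$ are the $x_\beta-x_\alpha$, with multiplicity $a_{i(\alpha)i(\beta)}$. None is zero, because $Q$ has no loops. We may take $\lambda$ with distinct entries, and then $\eu_\lambda=\eu_\prec$, where $\alpha\prec\beta$ means $\lambda_\alpha>\lambda_\beta$. The last assertion now follows from \eqref{eq:Sd}.
\end{proof}

\subsection{Summands supported at the origin}

Let $\iota\colon\{o\}\to M$ be the inclusion, and put $\delta=\iota_*\bbQ$. For a complex $C$ on $M$, define a graded vector space by
\[
\Psi^j(C)=\Hom\big(\delta,\pH^j(C)\big).
\]
A class in $H^k_G$ gives a morphism $F\to F[k]$, so $\Psi(F)$ is a graded $H_G$-module. By base change,
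\[
H^j_{G,\cN}(V)=H^j(\iota^!F)=\Hom(\delta,F[j]).
\]
Applying $\pH^0$ to morphisms defines an $H_G$-linear map $\beta\colon H^*(\iota^!F)\to\Psi(F)$. If $f$ is a regular function on $M$ with $f(o)=0$, the inclusion $\{o\}\subset\{\mathrm{Re}f\leq0\}$ gives a natural transformation $\iota_*\iota^!\to\phi_f$. This induces a map
\[
\alpha_f\colon H^*(\iota^!F)\longrightarrow H^*(M,\phi_fF).
\]

\begin{prop}\label{prop:origin}
The map $\beta$ is surjective, and $\ker\alpha_f=\ker\beta$ for every such $f$. In particular, $J(G,V)\cong\Psi(F)$ as graded $H_G$-modules.
\end{prop}

This is close to the description of multiplicities in the decomposition theorem by intersection forms in \cite{dCM}.

\begin{proof}
Both maps are natural in the complex. By (F1), it is enough to examine them on a simple perverse sheaf $C$. If $C=\delta$, both are isomorphisms. Otherwise $\Psi(C)=0$, and $H^j(\iota^!C)=0$ for $j\leq0$. Since $M$ is affine and $\phi_fC$ is perverse, (F2) gives $H^j(M,\phi_fC)=0$ for $j>0$. So both maps vanish on $C$.

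For the last assertion, note that $\alpha_0$ is $H_G$-linear with image $J(G,V)$.
\end{proof}

\subsection{Syzygies}

\begin{proof}[Proof of Theorem~\ref{thm:syz}]
Suppose first that $G=T=(\bbC^*)^n$, so that $P=\bbQ[x_1,\dots,x_n]$. We will identify the Koszul complex of $J(T,V)$ with part of a weight spectral sequence, the relative form of that of \cite{Del2}.

Consider the Borel approximation and its map to the quotient,
\[
\pi_m\colon V_m=V\times_T(\bbC^m\setminus0)^n\longrightarrow M.
\]
Let $Y\to V_m$ be the total space of the direct sum of the line bundles attached to the characters $x_1,\dots,x_n$. Let $D_a\subset Y$ be the divisor on which the $a$th coordinate vanishes. For $A\subset\{1,\dots,n\}$, the intersection $D_A=\bigcap_{a\in A}D_a$ is a vector bundle over $V_m$. Hence the direct image of $\bbQ_{D_A}$ on $M$ is $\pi_{m*}\bbQ$. The complement of the normal crossings divisor $\bigcup_aD_a$ is
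\[
Y^\circ=V\times(\bbC^m\setminus0)^n,
\]
and its map $p_m$ to $M$ is the projection to $V$ followed by $p$.

The weight filtration on the direct image of $\bbQ_{Y^\circ}$ in $Y$ has graded pieces $\bigoplus_{|A|=i}\bbQ_{D_A}(-i)[-i]$. Pushing it forward gives a spectral sequence of mixed Hodge modules on $M$,
\begin{equation}\label{eq:ss}
E_1^{-i,w}=\bigoplus_{|A|=i}\pH^{w-2i}(\pi_{m*}\bbQ)(-i)\ \Longrightarrow\ \pH^{w-i}(p_{m*}\bbQ).
\end{equation}
The differential $d_1$ is the alternating sum of the Gysin maps of the inclusions $D_A\subset D_{A\setminus a}$. Such a Gysin map, followed by restriction to $D_A$, is cup product with $x_a$. The rows of the first page are therefore the graded pieces of the Koszul complex of $x_1,\dots,x_n$ acting on $\pH^*(\pi_{m*}\bbQ)$.

Fix $w$. Since $\bbC^m\setminus0$ is $(2m-2)$-connected, we can choose $m$ so large that
\[
\pH^j(\pi_{m*}\bbQ)=\pH^j(F),\qquad \pH^j(p_{m*}\bbQ)=\pH^j(p_*\bbQ_V)\qquad\text{for all }j\leq w+n.
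\]
By (F1), each row $w'\leq w+n$ of \eqref{eq:ss} is then pure of weight $w'$. A differential $d_r$ with $2\leq r\leq n$ lowers the row by $r-1$, and $d_r=0$ for $r>n$. So all higher differentials into or out of row $w$ vanish, and $E_2^{-i,w}$ is a subquotient of $\pH^{w-i}(p_*\bbQ_V)$. The map $p$ is affine and $\bbQ_V[\dim V]$ is perverse. By (F2),
\begin{equation}\label{eq:van}
E_2^{-i,w}=0\qquad\text{if }w-i>\dim V.
\end{equation}
Row $w$ consists of semisimple perverse sheaves, on which $\Hom(\delta,-)$ is exact. By Proposition~\ref{prop:origin}, this functor turns the row into the degree $w$ part of the Koszul complex of $J(T,V)$. Hence
\[
\Tor_i^P(J(T,V),\bbQ)^w=\Hom(\delta,E_2^{-i,w}),
\]
and \eqref{eq:van} proves the theorem for tori.

For general $G$, the ring $P$ is free over $H_G$, with a homogeneous basis in degrees at most $\deg\Delta$. The minimal free resolution of $J(T,V)$ over $P$ is thus a free resolution over $H_G$, whose $i$th term is generated in degrees at most $\dim V+i+\deg\Delta$. By Proposition~\ref{prop:gens}, $\Delta\cdot J(G,V)$ is the sign-isotypic part of the $\fW$-stable ideal $J(T,V)$. It is therefore a direct summand over $H_G$, and dividing by $\Delta$ gives the bound.
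\end{proof}

\begin{prop}\label{prop:estimate}
We have $S_{\rm CoHA}(Q)=1-q\sum_iX_{e_i}+O(q^2)$.
\end{prop}

\begin{proof}
First, $h_{e_i}(v)=v/(1-v^2)$, so $h_{e_i}(q^{-1})=-q+O(q^3)$.

Now let $n=|d|\geq2$. The generators $\eu_\prec$ of $J(T,R_d)$ involve only differences of variables. So this ideal is extended from an ideal in a polynomial ring in $n-1$ variables. By Hilbert's syzygy theorem, it has a free resolution over $P_d$ of length at most $n-2$. As in the last paragraph of the previous proof, it follows that $\Tor_i^{\cH_d}(\cS_d,\bbQ)=0$ for $i>n-2$. Together with Theorem~\ref{thm:syz}, this gives
\[
h_d(v)=\frac{v^{\chi(d,d)}\,N_d(v)}{\prod_i(v^2;v^2)_{d_i}},\qquad N_d\in\bbZ[v],\quad\deg N_d\leq\dim R_d+n-2.
\]
Here $\chi(d,d)=\sum_id_i^2-\dim R_d$, and the denominator has degree $\sum_id_i^2+n$. The rational function $h_d$ therefore has degree at most $-2$, which means that $h_d(q^{-1})=O(q^2)$.
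\end{proof}

\subsection{Potentials}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
The product of $\cH_{Q,W}$ is the composite of the Thom--Sebastiani map, pullback to the stack of short exact sequences, and proper pushforward \cite[Section~7]{KS}. An iterated product of classes of dimensions $e_{i_1},\dots,e_{i_n}$ is given by the same three steps on the stack $\mathfrak F$ of representations with a complete flag of this type. Let $\nu\colon\mathfrak F\to[R_d/G_d]$ forget the flag.

As $Q$ has no loops, the image of $\nu$ lies in $[\cN/G_d]$. So $\Tr W$ vanishes on $\mathfrak F$, as it does on each factor. The first two steps are then the ordinary K\"unneth map and pullback, and do not involve $W$. The third step applies $H^*(\phi_{\Tr W}(-))$ to the Gysin morphism from a shift of $\nu_*\bbQ$ to $\bbQ$. The source of this morphism is supported on $[\cN/G_d]$. By naturality of $\Gamma_{[\cN/G_d]}\to\phi_{\Tr W}$, the product is the image in $\cH_{Q,W}$ of the ordinary Gysin class $\xi\in H^*_{G_d,\cN}(R_d)$, which is independent of $W$.

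By (F1), this image is $\alpha_{\Tr W}(\xi)$. By Proposition~\ref{prop:origin}, the kernel of $\alpha_{\Tr W}$ is also independent of $W$. Hence $\cS_{Q,W}$ and $\cS_{Q,0}=\cS_Q$ are quotients of the tensor algebra on $\bigoplus_i\cH_{e_i}$ by the same ideal.
\end{proof}

\section{BPS invariants}

It remains to show that the character of $\cS_Q$ lies in $\cE$. Fix a generic $\theta$, and put $b_d^j=\dim\Psi^j(\cB_d)$. For each $d$, only finitely many of these numbers are non-zero. The relative hard Lefschetz theorem \cite{BBD,Sai} for $M_d^\theta\to M_d$ gives
\begin{equation}\label{eq:HL}
b_d^j=b_d^{-j},\qquad b_d^j\geq b_d^{j+2}\quad(j\geq0).
\end{equation}

\begin{prop}\label{prop:factor}
With the factors ordered by decreasing slope,
\[
S_{\rm CoHA}(Q)=\prod_{(d,s)}E^{(s)}(X_d)^{\,b_d^{2s}-b_d^{2s+2}}.
\]
\end{prop}

\begin{proof}
The only point of $M_d\times M_e$ mapping to the origin of $M_{d+e}$ is $(o,o)$. For perverse sheaves $C$ and $C'$, adjunction and the K\"unneth formula therefore give
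\[
\Hom(\delta,C\boxdot C')=\Hom(\delta\boxtimes\delta,C\boxtimes C')=\Hom(\delta,C)\otimes\Hom(\delta,C'),
\]
compatibly with exchanging the factors. So $\Psi$ is a symmetric monoidal functor to graded vector spaces, and it commutes with $\Sym$.

Apply $\Psi$ to \eqref{eq:DMA} and \eqref{eq:DMB}, and take Hilbert series in $v$. By Propositions~\ref{prop:gens} and~\ref{prop:origin}, the left side of \eqref{eq:DMB} gives $h_d(v)$. In \eqref{eq:DMA}, each basis vector of $\Psi^j(\cB_d)$ contributes a free graded-commutative algebra on generators of dimension $d$ and degrees $j+1,j+3,\dots$. Its component of dimension $nd$ has Hilbert series
\[
\frac{v^{nj+n^2}}{(v^2;v^2)_n}\quad(j\text{ even}),\qquad\frac{v^{nj+n}}{(v^2;v^2)_n}\quad(j\text{ odd}).
\]
In each dimension, \eqref{eq:DMB} thus becomes an identity between finite sums of products of rational functions, and we may put $v=q^{-1}$. By the definition of $E$ and \eqref{eq:euler}, the two expressions above become the coefficient of $x^n$ in $E((-q)^{-j}x)^{(-1)^j}$. The shift in \eqref{eq:DMB} contributes $q^{\sum_{a<b}\langle d^a,d^b\rangle}$, which is the coefficient of $X_d$ in $X_{d^1}\cdots X_{d^r}$. Since the skew form vanishes on vectors of equal slope, we obtain
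\[
S_{\rm CoHA}(Q)=\prod_d\prod_{j\in\bbZ}E\big((-q)^{-j}X_d\big)^{(-1)^jb_d^j},
\]
ordered by decreasing slope. By the symmetry in \eqref{eq:HL}, the factors for a given $d$ regroup as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:factor}, $S_{\rm CoHA}(Q)$ lies in $\cE$. By Proposition~\ref{prop:estimate}, it satisfies \eqref{eq:S}. It therefore equals $S(Q)$, by Theorem~\ref{thm:pbw}(2). For an order by decreasing slope, Theorem~\ref{thm:pbw}(1) gives $\Omega(d,s)=b_d^{2s}-b_d^{2s+2}$, which is non-negative by \eqref{eq:HL}.
\end{proof}

\subsection{Triangle quivers}

\begin{example}
Let $Q$ have $a$ arrows $1\to2$, $b$ arrows $2\to3$ and $c$ arrows $3\to1$, where $a,b,c>0$ satisfy the triangle inequalities. Then
\[
\cS_{(1,1,1)}=\big((x_2-x_1)^a,\,(x_3-x_2)^b,\,(x_1-x_3)^c\big).
\]
Take $\theta_1>\theta_2>\theta_3$. The recursion \eqref{eq:rec} gives $\Omega_{(1,1,0)}=[a]_q$, $\Omega_{(0,1,1)}=[b]_q$ and $\Omega_{(1,0,1)}=0$. At the next step,
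\[
t_{(1,1,1)}=\frac{q^{c+a-b}+q^{c+b-a}-q^{c-a-b}}{(q-q^{-1})^3},\qquad
\Omega_{(1,1,1)}=[a+b-c-1]_q+[a+b-c-3]_q+\cdots,
\]
where the sum includes only positive arguments. By Theorem~\ref{thm:main},
\[
(q-q^{-1})^3\,h_{(1,1,1)}(q^{-1})=q^{a+b-c}+q^{b+c-a}+q^{c+a-b}-
\begin{cases}2,&a+b+c\text{ even},\\ q+q^{-1},&a+b+c\text{ odd}.\end{cases}
\]
This is the known Hilbert series of such an ideal \cite{GS}.
\end{example}

\begin{example}
For the Markov quiver, $a=b=c=2$, we find
\[
\Omega_{(1,1,1)}=1,\qquad h_{(1,1,1)}(v)=\frac{3v-2v^3}{(1-v^2)^3},
\]
in agreement with the direct calculation in \cite{Dav}. The BPS invariant of the generic cubic potential in this dimension is $2$ \cite{Dav}. So $S(Q)$ differs from the DT series of that potential, while Theorems~\ref{thm:main} and~\ref{thm:pot} show that it is the character of the spherical subalgebra in every dimension.
\end{example}

\end{document}
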